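# Short proofs of the McCarthy–Osburn–Straub supercongruences for cellular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCarthy, Osburn and Straub proved two theorems relating the leading coefficients of Brown's cellular integrals to Fourier coefficients of modular forms modulo $p^2$. We give short proofs of both. The congruences follow from one lemma on Legendre polynomials and a change of variable in a residue. The leading coefficients are found by reducing the integrals to one dimension. No trace formula, finite field hypergeometric function or computer calculation is used.

## 1. Introduction

### 1.1. The theorems

A permutation $\sigma$ of $\{1,\dots,N\}$ is *convergent* if no set of size between $2$ and $N-2$ is consecutive in both cyclic orders $(1,\dots,N)$ and $(\sigma(1),\dots,\sigma(N))$. Put $z_1=0$, $z_{N-1}=1$, $z_N=\infty$ and
$$
f_\sigma=\prod_{i \bmod N}\frac{z_i-z_{i+1}}{z_{\sigma(i)}-z_{\sigma(i+1)}},\qquad
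\omega_\sigma=\frac{dz_2\cdots dz_{N-2}}{\prod_{i\bmod N}(z_{\sigma(i)}-z_{\sigma(i+1)})},
$$
where differences involving $\infty$ are omitted. Brown's *cellular integral* [Br] is
$$
I_\sigma(n)=\int_{0<z_2<\dots<z_{N-2}<1}f_\sigma^{\,n}\,\omega_\sigma .
$$

Let $\mathcal Z_w$ be the $\mathbb Q$-span of $1$ and the multiple zeta values of weight at most $w$. Following [MOS], a rational number $A_\sigma(n)$ is called the *leading coefficient* of $I_\sigma(n)$ if
$$
I_\sigma(n)-A_\sigma(n)\,I_\sigma(0)\in\mathcal Z_{N-4}.\tag{1}
$$
As noted there, uniqueness in (1) requires either the conjectured independence of different weights or a motivic normalisation. Like [MOS], we identify $A_\sigma(n)$ by establishing (1). We do so unconditionally, and we obtain exactly the same sequences.

Define
$$
a(n)=\sum_{k=0}^n\binom nk^2\binom{n+k}k,\qquad
B(n)=\sum_{\substack{0\le k_1,\dots,k_4\le n\\k_1+k_2=k_3+k_4}}\ \prod_{i=1}^4\binom n{k_i}\binom{n+k_i}{k_i}.
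$$
For $k=2l+1\ge3$ and $q=e^{2\pi iz}$, let
$$
f_k=\sum_{n\ge1}\gamma_k(n)q^n=\frac14\sum_{x,y\in\mathbb Z}(-1)^{ly}(x+iy)^{2l}q^{x^2+y^2}.\tag{2}
$$
By a classical theorem of Hecke, a binary theta series with a periodic coefficient and a homogeneous harmonic polynomial of degree $2l>0$ is a cusp form of weight $2l+1$ (see [Mi, §4.9]). So $f_k$ has weight $k$. It is the form used in [MOS].

**Theorem A** ([MOS, Theorem 1.1]). *For each odd $N=2l+3\ge5$ there is a convergent $\sigma_N$ with $A_{\sigma_N}(n)=a(n)^l$. For every prime $p\ge5$,*
$$A_{\sigma_N}\Big(\frac{p-1}2\Big)\equiv\gamma_{N-2}(p)\pmod{p^2}.$$

**Theorem B** ([MOS, Theorem 1.2 and Proposition 3.1]). *Let $\sigma_8=(8,3,6,1,4,7,2,5)$ and $\eta(2z)^{12}=\sum\gamma(n)q^n$. Then $A_{\sigma_8}(n)=B(n)$. For every odd prime $p$,*
$$A_{\sigma_8}\Big(\frac{p-1}2\Big)\equiv\gamma(p)\pmod{p^2}.$$

### 1.2. Previous proofs and what is new

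The only previous proofs I know are those of [MOS].

- For the congruence in Theorem B, they use a Hecke trace formula from [FOP], a second moment of Legendre elliptic curves, and a $p$-adic expansion of a finite field hypergeometric function. Several pages of harmonic sum congruences follow. Here the congruence is a one-line consequence of Lemma 1.
- For the identity $A_{\sigma_8}=B$, they use three computer algebra systems, for symbolic integration, a Picard–Fuchs equation of order 7, and creative telescoping of a triple sum. Here the identity follows by hand from the one-dimensional formula (9).
- For Theorem A, they use Brown's product theorem for configurations, and they quote the case $N=5$ from Ahlgren [Ah]. That case was conjectured by Stienstra and Beukers [SB]; see also [Is]. Here a rescaling replaces the product theorem, and the case $N=5$ is proved from Lemma 1.

The theorems are not new; the proofs are. Apart from elementary facts, we quote only Jacobi's identities (4) and (5), the theorem of Hecke above, and the projective invariance built into Brown's definition.

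Several ideas have precedents. Passing from a modular function to $q$ is the method of Stienstra and Beukers [SB, Be2] for congruences modulo $p$. Chen [Ch] obtains supercongruences for weight four forms by multiplying the Apéry series by a $p$-adically small power of $q/t$, comparing recurrences, and taking a residue. Our residue step is of the same kind. The point of Lemma 1 is that such a factor arises simply from reversing a Legendre polynomial. The first congruence of that lemma is well known (see [OSZ, §5]). The use of Legendre polynomials in the integrals goes back to Beukers [Be1].

### 1.3. Notation

Let
$$
P_n(t)=\frac1{n!}\frac{d^n}{dt^n}\big(t^n(1-t)^n\big)=\sum_{k=0}^n\binom nk\binom{n+k}k(-t)^k .
$$
The first expression gives $P_n(1-t)=(-1)^nP_n(t)$. The second gives
$$
a(n)=[t^0]\,(1-t)^nP_n(1/t),\qquad B(n)=[t^0]\,P_n(t)^2P_n(1/t)^2.\tag{3}
$$

## 2. The congruences

### 2.1. Jacobi's identities

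Put
$$
c_k=16^{-k}\binom{2k}k^2=\prod_{j=1}^k\frac{(2j-1)^2}{4j^2},\qquad h_k=\sum_{j=1}^k\Big(\frac4{2j-1}-\frac2j\Big),
$$
$$
F=\sum_{k\ge0}c_kt^k,\qquad G=\sum_{k\ge1}c_kh_kt^k,\qquad q=\frac t{16}\,e^{G/F}.
$$
The complete elliptic integrals of modulus $\sqrt t$ are $K=\frac\pi2F$ and $K'=-\frac12\big(F\log\frac t{16}+G\big)$. Thus $q=e^{-\pi K'/K}$ is Jacobi's nome. We use his classical formulas (see [BB, Chapters 1–3])
$$
\frac{dt}t=(1-t)F^2\,\frac{dq}q,\qquad \frac{t(1-t)F^6}{16\,q}=\prod_{n\ge1}(1-q^{2n})^{12},\tag{4}
$$
$$
\prod_{n\ge1}(1-q^{2n})^3=\sum_{r\in1+4\mathbb Z}r\,q^{(r^2-1)/4}.\tag{5}
$$
Since $q=t/16+\cdots$, a residue at $0$ may be computed in either variable. Fractional powers of series with constant term $1$ are taken with constant term $1$.

### 2.2. The key lemma

Let $p=2m+1$ be an odd prime. Put $P=P_m$, and let $W(t)=t^mP(1/t)$ be the reversed polynomial. For $U,V\in\mathbb Q[[t]]$, write $U\equiv V$ if their coefficients in degrees below $p$ are $p$-integral and agree modulo $p^2$. This relation respects sums and products.

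**Lemma 1.** *We have $P\equiv F$ and $W\equiv16^m\,F\cdot(16q/t)^{-p/2}$.*

*Proof.* For $k<p$,
$$
[t^k]P=\prod_{j=1}^k\frac{(2j-1)^2-p^2}{4j^2}\equiv c_k\pmod{p^2}.
$$
This is the first claim. The number $W(0)=(-1)^m\binom{2m}m$ is prime to $p$, and the case $k=m$ reads $W(0)\equiv16^{-m}W(0)^2$. Hence $W(0)\equiv16^m\pmod{p^2}$.

For $k\le m$ we have $[t^k]W=(-1)^{m-k}\binom mk\binom{2m-k}m$. The ratio of the $j$th coefficient to the preceding one is $(2j-1-p)^2/\big(4j(j-p)\big)$. Therefore
$$
[t^k]W=W(0)\,c_k\prod_{j=1}^k\frac{\big(1-\frac p{2j-1}\big)^2}{1-\frac pj}\equiv16^mc_k\Big(1-\frac p2h_k\Big)\pmod{p^2}.
$$
For $m<k<p$ the two outer expressions are still congruent, because $[t^k]W=0$, $p^2\mid c_k$, and $ph_k$ is $p$-integral. These facts also show that $G$ is $p$-integral in degrees below $p$. Thus
$$
W\equiv16^m\Big(F-\frac p2G\Big)\equiv16^mF\exp\Big(-\frac{pG}{2F}\Big),
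$$
where the last step uses $p^r/r!\equiv0\pmod{p^2}$ for $r\ge2$. By the definition of $q$, the exponential equals $(16q/t)^{-p/2}$. ∎

### 2.3. The congruence in Theorem B

By (3), Lemma 1 and (4), modulo $p^2$,
$$
B(m)=[t^{p-1}]\,P^2W^2\equiv\operatorname{Res}\frac{F^4\,dt}{16\,q^p}=\operatorname{Res}\ \prod_{n\ge1}(1-q^{2n})^{12}\,\frac{dq}{q^p}=\gamma(p).\qquad∎
$$

### 2.4. The congruence in Theorem A

Let $p\ge5$. For $0\le k\le m$ put
$$
u_k=(-1)^k\binom mk,\qquad v_k=\binom{m+k}k .
$$
Then $P=\sum u_kv_kt^k$ and $a(m)=\sum u_k^2v_k$. The numbers $u_k$ and $v_k$ are the values at $\varepsilon=-p/2$ and $\varepsilon=p/2$ of the polynomial $[t^k](1-t)^{-1/2-\varepsilon}$, which has $p$-integral coefficients. Hence
$$
u_k\equiv v_k\pmod p,\qquad \frac{u_k+v_k}2\equiv[t^k](1-t)^{-1/2}\pmod{p^2}.\tag{6}
$$
By Vandermonde's identity, the linear map $t^k\mapsto u_k$ sends $(1-t)^k$ to $v_k$. Applying it to $P(1-t)=(-1)^mP(t)$ gives
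$$
\sum u_kv_k^2=(-1)^ma(m).\tag{7}
$$

**The case $p\equiv3\pmod4$.** Here $m$ is odd, so the symmetry $k\mapsto m-k$ gives $\sum u_k^3=0$. By (6) and (7),
$$
-3a(m)=\sum u_k(u_k-v_k)^2\equiv0\pmod{p^2}.
$$
Since $p$ is not a sum of two squares, $\gamma_{2l+1}(p)=0\equiv a(m)^l\pmod{p^2}$.

**The case $p\equiv1\pmod4$.** Here $m$ is even. Using (7), (6), Lemma 1 and (4) in turn, we get modulo $p^2$
$$
\begin{aligned}
a(m)&=\sum u_kv_k\,\frac{u_k+v_k}2\equiv[t^m]\,W\cdot(1-t)^{-1/2}\\
&\equiv\operatorname{Res}\ q^{-m}F\Big(\frac t{16q(1-t)}\Big)^{1/2}\frac{dt}t\\
&=\operatorname{Res}\ q^{-m}\Big(\frac{t(1-t)F^6}{16q}\Big)^{1/2}\frac{dq}q=[q^m]\prod_{n\ge1}(1-q^{2n})^6 .
\end{aligned}
$$
By (5), the last number is $\sum rs$, taken over $r\equiv s\equiv1\pmod4$ with $r^2+s^2=2p$. Write $p=x^2+y^2$ with $y$ even and $x+y\equiv1\pmod4$, and put $\varpi=x+iy$. By uniqueness in the two-squares theorem, the only such pairs are $(r,s)=(x\pm y,\,x\mp y)$. So
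$$
a(m)\equiv2(x^2-y^2)=\varpi^2+\bar\varpi^2\pmod{p^2}.
$$
The eight terms of (2) with exponent $p$ give $\gamma_{2l+1}(p)=\varpi^{2l}+\bar\varpi^{2l}$. Since $\varpi^2\bar\varpi^2=p^2$, the binomial theorem gives $a(m)^l\equiv\gamma_{2l+1}(p)\pmod{p^2}$. ∎

## 3. The leading coefficients

It remains to prove (1) for the two sequences.

### 3.1. Integrals in one variable

For $x>0$, integrating by parts $n$ times gives
$$
Q_n(x):=\int_0^1\frac{u^n(1-u)^n}{(u+x)^{n+1}}\,du=\int_0^1\frac{P_n(u)}{u+x}\,du\ \in\ P_n(-x)\log\Big(1+\frac1x\Big)+\mathbb Q[x].\tag{8}
$$
The first integral shows that $0<Q_n(x)\le Q_0(x)=\log(1+1/x)$.

On $0<y<1$ put
$$
L=-\log(1-y),\qquad M=-\log y,\qquad R=\mathbb Q\Big[y,\frac1y,\frac1{1-y}\Big].
$$
Call a form *exact* if it is $dH$ with $H\in R[L,M]$. Let $\Omega_w$ be the $\mathbb Q$-span of the exact forms and the forms $rL^iM^j\,dy$ with $r\in R$ and $i+j\le w$. The following standard facts are proved for completeness.

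**Lemma 2.**

(a) *If $g\in R$, then $L^iM^j\,dg\in\Omega_{i+j-1}$.*

(b) *If $w\ge0$ and a form in $\Omega_w$ is integrable on $(0,1)$, then its integral lies in $\mathcal Z_{w+1}$.*

*Proof.* Part (a) follows from $L^iM^j\,dg=d(gL^iM^j)-g\,d(L^iM^j)$.

For (b), partial fractions give $r\,dy=dg+\lambda\,dL+\mu\,dM$ with $g\in R$ and $\lambda,\mu\in\mathbb Q$. The forms $L^i\,dL$, $M^j\,dM$ and $(j+1)L^iM^j\,dM+iL^{i-1}M^{j+1}\,dL$ are exact. By (a) and induction on $w$, the given form is therefore an exact form $dH$ plus a rational combination of forms $L^iM^j\,dL$ with $j\ge1$ and $i+j\le w$.

Expand $L^i/(1-y)$ in powers of $y$ and use $\int_0^1y^{n-1}M^j\,dy=j!/n^{j+1}$. This gives
$$
\int_0^1L^iM^j\,dL=i!\,j!\sum_{n_0>n_1>\dots>n_i\ge1}\frac1{n_0^{j+1}n_1\cdots n_i}\in\mathcal Z_{i+j+1}.
$$
Hence $dH$ is integrable too, so $H$ has finite limits at $0$ and $1$. Near $0$, $H$ is a polynomial in $\log y$ whose coefficients are Laurent series over $\mathbb Q$. A finite limit must equal the coefficient of $y^0(\log y)^0$, so it is rational. The same argument applies at $1$. ∎

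### 3.2. Proof that $A_{\sigma_8}(n)=B(n)$

We first show that
$$
I_{\sigma_8}(n)=\int_0^\infty Q_n(x)^2\,Q_n(1/x)^2\,\frac{dx}x.\tag{9}
$$

On the domain of integration, $f_{\sigma_8}$ has six negative factors in its numerator and four in its denominator. So the integrand is positive, and we may replace every difference by its absolute value.

Each $z_i$ occurs twice in each cyclic product. Consequently $f_\sigma$ and $\prod dz_i/\prod(z_{\sigma(i)}-z_{\sigma(i+1)})$ are invariant under Möbius maps, and any three of the points may be the ones placed at $0,1,\infty$ [Br, §3]. We choose $(z_3,z_5,z_7)=(0,1,\infty)$ and write $z_1=-x$. The domain becomes
$$
z_8<-x<z_2<0<z_4<1<z_6 .
$$
In both cyclic orders, even labels have only odd neighbours. For fixed $x$, the integral therefore splits into four factors:
$$
\begin{aligned}
\int_{-x}^0\frac{(z_2+x)^n(-z_2)^n}{(1-z_2)^{n+1}}\,dz_2&=x^nQ_n(1/x)&&(z_2=-xu),\\
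\int_0^1\frac{z_4^n(1-z_4)^n}{(z_4+x)^{n+1}}\,dz_4&=Q_n(x)&&(z_4=u),\\
\int_1^\infty\frac{(z_6-1)^n}{z_6^{n+1}(z_6+x)^{n+1}}\,dz_6&=x^{-n-1}Q_n(1/x)&&(z_6=1/u),\\
\int_{-\infty}^{-x}\frac{(-x-z_8)^n}{(-z_8)^{n+1}(1-z_8)^{n+1}}\,dz_8&=Q_n(x)&&(z_8=-x/u).
\end{aligned}
$$
Multiplying these proves (9). The integral converges because $Q_n\le Q_0$.

Now put $x=y/(1-y)$. Then $x^{\pm1}\in R$, $dx/x\in R\,dy$, $\log(1+x)=L$ and $\log(1+1/x)=M$. By (8) and (9), $I_{\sigma_8}(n)-B(n)I_{\sigma_8}(0)$ is the integral of a form that is congruent modulo $\Omega_3$ to
$$
L^2M^2\,\big(P_n(-x)^2P_n(-1/x)^2-B(n)\big)\,\frac{dx}x .
$$
By (3), the Laurent polynomial in parentheses has no constant term. So this form is $L^2M^2\,dg$ with $g\in\mathbb Q[x,1/x]\subset R$, and it lies in $\Omega_3$ by Lemma 2(a). Lemma 2(b) now gives
$$
I_{\sigma_8}(n)-B(n)I_{\sigma_8}(0)\in\mathcal Z_4 .
$$
Together with §2.3, this proves Theorem B. ∎

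### 3.3. A convergent $\sigma_N$ with $A_{\sigma_N}(n)=a(n)^l$

Let $N=2l+3$, and rename the points $z_1<\dots<z_{N-1}$ as
$$
0=x_0<x_1<\dots<x_l<y_l<\dots<y_1<y_0=1 .
$$
Let $\sigma_N$ list the points in the order
$$
x_l,\ y_{l-1},\ x_{l-2},\ \dots,\ y_{l-2},\ x_{l-1},\ y_l,\ \infty .
$$
Here the letters alternate, and the indices run through $l,\dots,1,0,0,1,\dots,l$. For example, $\sigma_5=(2,4,1,3,5)$ and $\sigma_7=(3,5,1,6,2,4,7)$. Up to dihedral symmetry, this is the family of [MOS].

*Convergence.* Suppose a set $S$ with $2\le|S|\le N-2$ is consecutive in both orders. Passing to its complement if necessary, assume $\infty\notin S$. By the second order, $S$ contains some $x_i$ and some $y_j$. By the first order, it then contains $x_l$ and $y_l$. By the second order again, it contains all $N-1$ finite points, a contradiction.

*Factorisation.* The finite neighbouring pairs of $\sigma_N$ are $\{x_0,y_0\}$, $\{x_{j-1},y_j\}$ and $\{x_j,y_{j-1}\}$ for $1\le j\le l$. The numerator of $f_{\sigma_N}$ has $2l+1$ negative factors and the denominator has $l+1$. Writing $y_l-x_l$ as a telescoping product, we get
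$$
f_{\sigma_N}=\prod_{j=1}^l\frac{-(x_j-x_{j-1})(y_j-x_j)(y_{j-1}-y_j)}{(y_j-x_{j-1})(y_{j-1}-x_j)(y_{j-1}-x_{j-1})},
$$
$$
\omega_{\sigma_N}=(-1)^{l+1}\prod_{j=1}^l\frac{dx_j\,dy_j}{(y_j-x_{j-1})(y_{j-1}-x_j)} .
$$
The $j$th factor of each product is unchanged when $[x_{j-1},y_{j-1}]$ is mapped affinely onto $[0,1]$. Integrating over $(x_j,y_j)$ for $j=l,\dots,1$ in turn gives
$$
I_{\sigma_N}(n)=(-1)^{l+1}J(n)^l,\qquad J(n)=(-1)^n\iint_{0<x<y<1}\frac{x^n(y-x)^n(1-y)^n}{y^{n+1}(1-x)^{n+1}}\,dx\,dy .\tag{10}
$$

*Evaluation.* The integral $J(n)$ is Beukers' integral [Be1], and Lemma 2 recovers its leading coefficient. The substitution $x=y(1-u)$ gives
$$
J(n)=(-1)^n\int_0^1(1-y)^n\,Q_n\Big(\frac1y-1\Big)\frac{dy}y,\qquad J(0)=\int_0^1L\,\frac{dy}y=\zeta(2).
$$
By (8) and the symmetry of $P_n$, the number $J(n)-a(n)J(0)$ is the integral of a form congruent modulo $\Omega_0$ to
$$
L\,\big((1-y)^nP_n(1/y)-a(n)\big)\,\frac{dy}y .
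$$
By (3), this is $L\,dg$ with $g\in\mathbb Q[y,1/y]$. Since $\mathcal Z_1=\mathbb Q$, Lemma 2 gives $J(n)\in a(n)\zeta(2)+\mathbb Q$.

By (10), $I_{\sigma_N}(n)-a(n)^lI_{\sigma_N}(0)$ is therefore a rational combination of $1,\zeta(2),\dots,\zeta(2)^{l-1}$. It lies in $\mathcal Z_{N-4}$, because $\zeta(2)^j\in\mathbb Q\,\zeta(2j)$. Together with §2.4, this proves Theorem A. ∎
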